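\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\widetilde{M}}

\begin{document}

\title{The Milnor fiber of an arbitrary surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Milnor fiber of any smoothing of a reduced complex surface
singularity, isolated or not, as a smooth $4$-manifold. It is a staircase
shaped piece of the infinite cyclic cover of a curve complement, the lengths
of the steps are the polar quotients, and the monodromy comes from the deck
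transformation. This gives a Kirby diagram, the intersection form and a
formula for the vertical monodromy. We also show that Durfee's negativity of
the signature fails as badly as possible for non-isolated singularities in
$\C^3$: up to a bounded error, every pair of numbers occurs as $(b^+,b^-)$.
\end{abstract}

\section{Introduction}

Let $f:(\X,0)\to(\C,0)$ be a smoothing of a reduced surface germ
$X=f^{-1}(0)$, for example any reduced function germ on $\X=\C^3$. The
singular set of $X$ may be a curve. We describe the Milnor fiber $F$ up to
diffeomorphism in terms of a single hyperplane slice of $f$ and one integer
for each nonzero critical value on that slice. Nothing has to be known in
advance about how the transversal singularities move along the singular curve.
This information, the vertical monodromy, comes out of the description.

For non-isolated singularities, the boundary $\partial F$ is known to be a
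graph manifold \cite{MP,NS,Curmi}. The $4$-manifold $F$ itself has been
described in special families. Our starting point is the paper \cite{Sig} of
Sigur\dh sson, who treats the germs $f(x,y)+zg(x,y)$ which appear in the
theory of sandwiched singularities \cite{JS}. Our method belongs to L\^e's
theory of polar curves and carrousels \cite{Le}. For isolated hypersurface
singularities, that theory gave the handle decomposition of L\^e and Perron
\cite{LP} and the intersection matrices of Gabrielov \cite{Gab}, in which
integers like ours already appear. Theorem~\ref{th:main} can be read as a
geometric form of Gabrielov's theorem which holds for all smoothings.

Durfee \cite{Dur1} conjectured that Milnor fibers of isolated surface
singularities have nonpositive signature. This fails for general smoothings
\cite{Wahl}, but Koll\'ar and N\'emethi \cite{KN} proved it for hypersurfaces.
For a class of non-isolated hypersurfaces, the signature is computed in
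\cite{GP}. Theorem~\ref{th:geo} shows that for non-isolated hypersurfaces in
general, there is asymptotically no relation at all between $b^+$ and $b^-$.

Section~\ref{s:prelim} collects what we need about polar curves, Lefschetz
fibrations and signatures. In section~\ref{s:description} we define the
staircase, state the two theorems, and draw some corollaries. The theorems are
proved in sections~\ref{s:proof} and~\ref{s:proofgeo}, which are independent
of each other.

\section{Surface singularities}\label{s:prelim}

\subsection{General results}\label{ss:general}

Let $(\X,0)\subset(\C^N,0)$ be a germ of pure dimension three. We assume that
$X=f^{-1}(0)$ is a reduced surface and that $\X\setminus X$ is smooth. Write
$B_r$ for the closed ball and $D_r\subset\C$ for the closed disk of radius
$r$. The Milnor fiber is $F=f^{-1}(\delta)\cap B_r$ for $0<\delta\ll r\ll1$.
Corners are rounded whenever necessary.

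For a linear form $z$ on $\C^N$, set $\Phi=(z,f):\X\to\C^2$, and let $(z,v)$
be the coordinates on the target. The polar curve $\Gamma$ is the closure of
the critical set of $\Phi$ in $\X\setminus X$. We call $z$ \emph{admissible}
if the following conditions hold near the origin:
\begin{itemize}
\item The scheme $\Phi^{-1}(0)$ is a curve which is smooth away from $0$.
\item The set $\Gamma$ is empty or a curve, and it meets $\{z=0\}$ at most
in $0$.
\item The points of $\Gamma\setminus\{0\}$ are nondegenerate critical points
of the restrictions of $f$ to the level sets of $z$.
\end{itemize}
A generic linear form is admissible. We fix an admissible one and set
$\Delta=\Phi(\Gamma)$.

We use the following standard facts \cite{Le}. Choose
$0<\delta\ll\epsilon\ll\eta\ll r$ and restrict $\Phi$ to
$B_r\cap\Phi^{-1}(D_\epsilon\times D_\eta)$. Then $\Phi$ is proper, its
restriction to $\partial B_r$ is a submersion, and its critical values lie in
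$\Delta\cup\{v=0\}$. The curve $\Delta$ misses $D_\epsilon\times\partial
D_\eta$ and $\partial D_\epsilon\times D_\delta$, and it is smooth away from
$0$. Finally, the Milnor fibration is isomorphic to the restriction of $f$ to
$\Phi^{-1}(D_\epsilon\times\partial D_\delta)$. We can therefore take
\[
  F=\Phi^{-1}(D_\epsilon\times\{\delta\}).
\]

\subsection{Polar quotients}\label{ss:polar}

Over the path $z=\epsilon e^{i\theta}$, $0\le\theta\le2\pi$, the curve
$\Delta$ consists of disjoint sheets $v_1(\theta),\dots,v_s(\theta)$. Their
Puiseux expansions give
\begin{equation}\label{eq:puiseux}
  v_j(\theta)=a_j\epsilon^{q_j}e^{iq_j\theta}(1+o(1)),
  \qquad a_j\in\C^*,\quad q_j\in\Q_{>0}.
\end{equation}
Here and below, $o(1)$ tends to zero uniformly as $\epsilon\to0$. The numbers
$q_j$ are the \emph{polar quotients}. Each of them equals
$(\Gamma'\cdot f)/(\Gamma'\cdot z)$ for a branch $\Gamma'$ of $\Gamma$. On the
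whole corresponding branch of $\Delta\setminus\{0\}$ we have
\begin{equation}\label{eq:slope}
  d\log v=q'\,d\log z,\qquad q'=q_j+o(1).
\end{equation}
After multiplying $f$ by a generic constant of modulus one, we may assume that
none of the numbers $a_j$ and $a_je^{2\pi iq_j}$ is real and positive. We
write
\[
  a_j=|a_j|e^{-i\varphi_j},\qquad 0<\varphi_j<2\pi.
\]

\subsection{Lefschetz fibrations and handles}\label{ss:handles}

We refer to section 8.2 of \cite{GS} for this subsection. Consider a Lefschetz
fibration over a disk whose regular fiber $S$ is a compact surface with no
closed components. Several nodes in one fiber are allowed. A system of
vanishing paths gives a sequence of simple closed curves
$\gamma_1,\dots,\gamma_n$ in $S$, which we call the \emph{word} of the
fibration. Let $\tau_\gamma$ be the right handed Dehn twist along $\gamma$. We
order the word so that the monodromy around the boundary is
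$\tau_{\gamma_1}\circ\dots\circ\tau_{\gamma_n}$.

The total space is obtained from $S\times D_1$ by attaching $2$-handles along
the curves $\gamma_k$. These are placed in consecutive fibers of
$S\times\partial D_1$ and have framing $-1$ relative to the fiber. The word is
thus a Kirby diagram. After orienting the curves, the second homology of the
total space is the group of vectors $x\in\Z^n$ with $\sum x_k[\gamma_k]=0$ in
$H_1(S)$, and the intersection form is given by
\begin{equation}\label{eq:form}
  x\cdot x=-\sum_kx_k^2+\sum_{k<l}x_kx_l\langle\gamma_k,\gamma_l\rangle .
\end{equation}

Near a point of $\Gamma\setminus\{0\}$ there are coordinates in which
$\Phi=(z,\,w_1^2+w_2^2+v(z))$. Let $H$ be a smooth map from a disk to
$D_\epsilon\times(D_\eta\setminus\{0\})$. We call $H$ \emph{good} if it is
transverse to $\Delta$ and the image of the boundary misses $\Delta$. If all
intersections with $\Delta$ are positive, then the local form shows that the
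pullback $H^*\Phi$ is a Lefschetz fibration. A homotopy through good maps
preserves the signs of the intersections and gives a smooth family of
Lefschetz fibrations. By isotopy extension and Ehresmann's theorem, it does
not change the isomorphism type of $H^*\Phi$.

\subsection{Signatures}\label{ss:sign}

For a compact oriented $4$-manifold, $b^+$ and $b^-$ denote the numbers of
positive and negative eigenvalues of the intersection form, and
$\sigma=b^+-b^-$.

Let $Y$ be the double cover of the $4$-ball branched along a smooth oriented
surface bounded by a link $L$. Then $\sigma(Y)$ is the signature $\sigma(L)$
of the link \cite{KT}. If $L$ has $k$ components, then
$b_1(\partial Y)\le k-1$. The signature of a link is additive under split
union. It changes by at most $2$ under a crossing change, and by at most $1$
under an oriented band move. For odd $a>0$, the torus knot $T(2,\pm a)$ has
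signature $\mp(a-1)$, and so does the $(2,\pm a)$ cable of any knot
\cite{Lit}.

\section{Description of the fiber}\label{s:description}

All the objects in the next definition, except for the numbers $q_j$, live in
the single slice $z=\epsilon$. If $\X=\C^3$, then $M$ is the exterior of the
plane curve $f(x,y,\epsilon)=0$ in a $4$-ball, and $S$ is the Milnor fiber of
the plane curve germ $f(x,y,0)$.

\begin{definition}\label{def:data}
\begin{itemize}
\item Let $A=\{v:\delta\le|v|\le\eta\}$. Set
$M=\Phi^{-1}(\{\epsilon\}\times A)$ and $S=\Phi^{-1}(\epsilon,\delta)$.
\item Let $\M=\{(p,\varphi)\in M\times\R: f(p)=|f(p)|e^{-i\varphi}\}$. This is
an infinite cyclic cover of $M$, with deck transformation
$T(p,\varphi)=(p,\varphi+2\pi)$.
\item Let $h:S\to S$ be the monodromy of $f|_M$ counterclockwise around
$|v|=\delta$. It is the product of the local Milnor monodromies at the
singular points of the curve $X\cap\{z=\epsilon\}$.
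\item Number the critical values $v_j(0)$ of $f|_M$ clockwise, starting from
the positive real axis. Join $\delta$ to each of them by a path which runs
clockwise along the inner boundary of $A$ and then radially outwards. Perturb
the paths slightly so that they meet only at $\delta$ and leave it in the
order of the numbering. Let $c_j\subset S$ be the vanishing curve of the
$j$-th path. If the fiber has several nodes, then $c_j$ stands for the list of
their disjoint vanishing curves.
\item Let $n_j=\lceil q_j-\varphi_j/2\pi\rceil$. This is $\lfloor q_j\rfloor$
or $\lceil q_j\rceil$.
\end{itemize}
\end{definition}

For small $\epsilon$, the intervals
$[\frac12|a_j|\epsilon^{q_j},2|a_j|\epsilon^{q_j}]$ which belong to different
polar quotients are disjoint, and those with larger quotient lie closer to
zero. So the following definition makes sense.

\begin{definition}\label{def:stair}
Choose a smooth nonincreasing function $q:[\delta,\eta]\to\R_{>0}$ which
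equals $q_j$ on the $j$-th of these intervals. The \emph{staircase} is
\[
  \M_q=\{(p,\varphi)\in\M: 0\le\varphi\le2\pi q(|f(p)|)\}.
\]
For $m\ge0$, let $w_m$ be the word formed by the curves $h^m(c_j)$ with
$n_j>m$, in the order of increasing $j$.
\end{definition}

\begin{thm}\label{th:main}
Let $f$ be any smoothing of a reduced surface germ, and let $z$ be admissible.
\begin{enumerate}[(i)]
\item The Milnor fiber $F$ is diffeomorphic to the staircase $\M_q$, as an
oriented manifold.
\item The Lefschetz fibration $z:F\to D_\epsilon$ has fiber $S$ and word
$w_0w_1w_2\cdots$.
\item Let $F^\circ$ be the complement in $F$ of an open tubular neighbourhood
of the curve $F\cap\{z=0\}$. There is a diffeomorphism $V$ of $\M$, commuting
with $T$ and generating a free and properly discontinuous action of $\Z$, such
that $F^\circ\cong\M/V$. The monodromy of $f$ can be chosen so that it
preserves $F^\circ$ and is induced there by $T$.
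\end{enumerate}
\end{thm}

Unlike the description in \cite{Sig}, this one uses the position of the curves
$c_j$, and not only combinatorial data. Some input of this kind is necessary.
The cones over Zariski's two sextics with six cusps \cite{Zar} have the same
transversal singularities and polar quotients, but their Milnor fibers have
different fundamental groups. Note also that (i) and (ii) use only the data of
definition~\ref{def:data}. We do not claim that these data determine $V$.

\begin{cor}\label{cor:kirby}
\begin{enumerate}[(i)]
\item The manifold $F$ is obtained from $S\times D_1$ by attaching $2$-handles
with framing $-1$ along the curves $h^m(c_j)$, $0\le m<n_j$, ordered
lexicographically by $(m,j)$. Its intersection form is given by
\eqref{eq:form}. If $S$ is connected, then $\pi_1(F)$ is the quotient of
$\pi_1(S)$ by the normal closure of these curves.
\item The boundary $\partial F$ is the open book with page $S$ and monodromy
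\[
  \prod_{m\ge0}\ \prod_{j\,:\,n_j>m}h^m\tau_{c_j}h^{-m}.
\]
In particular, the vertical monodromy is determined by $h$, the curves $c_j$
and the integers $n_j$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply subsection~\ref{ss:handles} to theorem~\ref{th:main}(ii). The vertical
monodromy is the monodromy of $\Phi$ along $\partial D_\epsilon\times
\{\delta\}$, which is the monodromy of this open book.
\end{proof}

The next corollary is a smooth version, for surfaces, of the bouquet theorems
of Siersma \cite{Sie} and Tib\u ar \cite{Tib}.

\begin{cor}
Assume that $X$ has an isolated singularity and that $q_j\ge1$ for all $j$.
Then $F$ is obtained from the slice $\Phi^{-1}(\{\epsilon\}\times D_\eta)$ of
$\X$ by attaching $2$-handles, and the core of each of them closes up to an
embedded sphere of self-intersection $-2$.
\end{cor}

\begin{proof}
The curve $X\cap\{z=\epsilon\}$ is smooth, so $h$ is isotopic to the identity.
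All $n_j$ are positive, so $w_0=(c_1,\dots,c_s)$, which is the word of $f$ on
the slice. Every later letter repeats a letter of $w_0$. The two corresponding
thimbles form an embedded sphere, whose square is $-2$ by \eqref{eq:form}.
\end{proof}

\begin{example}
Let $f=x^2+y^2(y+z^k)$ with $k\ge1$. For $k=1$ this is the Whitney umbrella.
The surface $S$ is a torus with one hole. The slice has one node, so
$h=\tau_a$ for a curve $a$. There is one nonzero critical value, namely
$4z^{3k}/27$, and its vanishing curve $c$ meets $a$ once. Thus $n_1=3k$, and
the word is
\[
  c,\ c+a,\ c+2a,\ \dots,\ c+(3k-1)a,\qquad\langle a,c\rangle=1 .
\]
So $F$ is simply connected, and $H_2(F)$ has a basis $e_1,\dots,e_{3k-2}$
consisting of the shifts of the vector $(1,-2,1)$. By \eqref{eq:form},
\[
  e_m\cdot e_m=-4,\qquad e_m\cdot e_{m+1}=3,\qquad e_m\cdot e_{m+2}=-1,
\]
and basis vectors further apart are orthogonal. The vertical monodromy is
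$(\tau_c\tau_a)^{3k}\tau_a^{-3k}$.
\end{example}

In this example $h$ moves the curve $c$, so no letter is repeated and the
$(-2)$-spheres of the last corollary do not appear. Our second theorem shows
how far the intersection form can then be from that of an isolated
singularity.

\begin{thm}\label{th:geo}
\begin{enumerate}[(i)]
\item For odd $a,b\ge3$, the Milnor fiber of $(x^2+y^a)(y^2+x^b+z^2)$
satisfies $|b^+-a|\le15$ and $|b^--b|\le15$. Hence every pair of nonnegative
integers differs by at most $18$ in each entry from the pair $(b^+,b^-)$ of a
reduced germ on $\C^3$.
\item For $k\ge1$, the Milnor fiber of $xyz(x-z^k)(y-z)$ has $b^+=2k+2$ and
$b^-=0$.
\item For $k\ge1$, the germ $(x^2+zy^2)^2-z(2xy+z^k)^2$ is irreducible, and
its Milnor fiber has $b^+\ge2k-5$ and $b^-\le4$.
\end{enumerate}
\end{thm}

In particular, the ratios $\sigma(F)/b_2(F)$ are dense in $[-1,1]$, and no
inequality $b^+\le C(b^-+1)$ holds, even for irreducible germs. For the first
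claim we use that the radical in (i) has rank at most three, as the proof will
show. We have not determined exactly which pairs $(b^+,b^-)$ occur.

\section{Proof of theorem \ref{th:main}}\label{s:proof}

The Milnor fiber is the pullback of $\Phi$ to the horizontal disk
$D_\epsilon\times\{\delta\}$. We move this disk through good maps, first into
the wall $|z|=\epsilon$ and then into the slice $z=\epsilon$. We write tangent
vectors in the coordinates $(\log z,\log v)$. By \eqref{eq:slope}, the tangent
line of $\Delta$ is the kernel of
\[
  \nu=d\log v-q'\,d\log z .
\]
So a map is transverse to $\Delta$ at a point if and only if $\nu$ takes
$\R$-independent values on its two partial derivatives.

\begin{lemma}\label{lem:wall}
Let $\psi\in\R$. The disk $D_\epsilon\times\{\delta e^{i\psi}\}$ is isotopic,
through good embeddings with fixed boundary, to the disk
\[
  C_\psi=\big(D_\epsilon\times\{\eta e^{i\psi}\}\big)\cup
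         \big(\partial D_\epsilon\times e^{i\psi}[\delta,\eta]\big)
\]
with its corner rounded. The isotopy depends smoothly on $e^{i\psi}$.
\end{lemma}

\begin{proof}
Consider smooth arcs in the rectangle $[0,\epsilon]\times[\delta,\eta]$ which
start horizontally on the left side and end at $(\epsilon,\delta)$, and along
which the first coordinate is nondecreasing and the second is nonincreasing.
Such an arc defines an embedded disk, consisting of the points
$(z,\rho e^{i\psi})$ with $(|z|,\rho)$ on the arc. Its boundary is
$\partial D_\epsilon\times\{\delta e^{i\psi}\}$, which misses $\Delta$. Its
center misses $\Delta$ as well.

At any other point, the tangent plane is spanned by $(i,0)$ and
$(\alpha,-\beta)$, where $\alpha,\beta\ge0$ are not both zero. The values of
$-\nu/q'$ on these vectors are $i$ and $\alpha+\beta/q'$. The second has
positive real part, so the disk is transverse to $\Delta$.

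The bottom side of the rectangle can be deformed through such arcs into the
union of the top and right sides, with the corner rounded. This gives the
isotopy for all $\psi$ at once.
\end{proof}

Let $R=[0,2\pi]\times[\delta,\eta]$. For $0\le t\le1$, define
$H_t:R\to\partial D_\epsilon\times A$ by
\[
  H_t(\theta,\rho)=\big(\epsilon e^{it\theta},\
       \rho\,e^{-i(1-t)q(\rho)\theta}\big).
\]

\begin{lemma}\label{lem:slice}
All the maps $H_t$ are good.
\end{lemma}

\begin{proof}
Suppose that $H_t(\theta,\rho)\in\Delta$. Then its second coordinate equals
$v_j(t\theta)$ for some $j$. Comparing moduli in \eqref{eq:puiseux}, we see
that $\rho$ lies in the interior of the $j$-th interval. So
$\rho\ne\delta,\eta$, and the function $q$ equals $q_j$ near $\rho$.

Comparing arguments gives
$-(1-t)q_j\theta\equiv-\varphi_j+tq_j\theta+o(1)$, that is,
\[
  q_j\theta\equiv\varphi_j+o(1)\pmod{2\pi}.
\]
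The parameter $t$ has dropped out. By the normalization made in
subsection~\ref{ss:polar}, this congruence fails for $\theta=0$ and for
$\theta=2\pi$. Hence $H_t(\partial R)$ misses $\Delta$.

At an intersection point, the vectors $\rho\,\partial_\rho H_t$ and
$\partial_\theta H_t$ are $(0,1)$ and $(it,-i(1-t)q_j)$. The values of $\nu$
on them are $1$ and
\[
  -i(1-t)q_j-itq'=-iq_j+o(1),
\]
which are independent over $\R$.
\end{proof}

\begin{proof}[Proof of (i)]
By lemma~\ref{lem:wall}, the fibration $z:F\to D_\epsilon$ is isomorphic to
the restriction of $\Phi$ over $C_0$. The union of the cap
$D_\epsilon\times\{\eta\}$ and the segment $\{\epsilon\}\times[\delta,\eta]$
misses $\Delta$. A small regular neighbourhood of this union in $C_0$ is a
disk which meets $\partial C_0$ in an arc and contains no critical values.
Removing it does not change the Lefschetz fibration up to isomorphism. What
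remains is the annulus $\partial D_\epsilon\times[\delta,\eta]$ cut open along
a segment, and so the fibration is isomorphic to $H_1^*\Phi$.

By lemma~\ref{lem:slice}, it is then isomorphic to $H_0^*\Phi$. Now
$H_0(\theta,\rho)=(\epsilon,\rho e^{-i\varphi})$ with
$\varphi=q(\rho)\theta$, and $(\theta,\rho)\mapsto(\varphi,\rho)$ is a
diffeomorphism from $R$ onto the region
\[
  \Omega=\{(\varphi,\rho):\delta\le\rho\le\eta,\ 0\le\varphi\le2\pi q(\rho)\}
\]
in the universal cover of $A$. The total space of $H_0^*\Phi$ is the preimage
of $\Omega$ in $\M$, which is $\M_q$.

It remains to compare orientations. The complex orientation of $D_\epsilon$
induces the orientation $(\partial_\theta,\partial_\rho)$ of $R$, because
$\rho$ decreases towards the boundary of $C_0$. This corresponds to
$(\partial_\varphi,\partial_\rho)$, which is the complex orientation of
$\Omega$, since $\varphi$ is measured clockwise.
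\end{proof}

\begin{proof}[Proof of (ii)]
The point $(\epsilon,\delta)$ stays fixed during both deformations, and it
becomes the corner $(0,\delta)$ of $\Omega$. We use it as the base point, so
the reference fiber is $S$.

The critical values of $\M$ over the universal cover of $A$ are the points
$(\varphi_j+2\pi m+o(1),|v_j(0)|)$ with $m\in\Z$. Such a point lies in
$\Omega$ if and only if $0<\varphi_j+2\pi m<2\pi q_j$, that is, if and only if
$0\le m<n_j$.

Join it to the base point by the path which runs along the edge $\rho=\delta$
up to $\varphi=2\pi m$, and then follows the lift of the $j$-th path of
definition~\ref{def:data}. This path stays in $\Omega$ because $q$ is
nonincreasing. After pushing them slightly off the edge, these paths form a
system of vanishing paths. The first part of the path projects to $m$
clockwise turns around $|v|=\delta$, and parallel transport along it is
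$h^{-m}$. The vanishing curve in the reference fiber is therefore $h^m(c_j)$.

Finally, the boundary of $\Omega$, with its complex orientation, leaves the
base point along the edge $\rho=\delta$. It is homotopic to the concatenation
of the loops around the critical values in decreasing lexicographic order of
$(m,j)$. The loop traversed first gives the rightmost factor of the monodromy.
So the word is $w_0w_1w_2\cdots$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $Y=\Phi^{-1}(\partial D_\epsilon\times A)$ and
$Y'=\Phi^{-1}(D_\epsilon\times\partial D_\eta)$. By lemma~\ref{lem:wall}, the
Milnor fibration is isomorphic to $\arg f:Y\cup Y'\to\R/2\pi\Z$. The part of
the fiber in $Y'$ is a product $S\times D_\epsilon$ around the curve $z=0$. So
we may take $F^\circ=Y\cap\{\arg f=0\}$.

There is a vector field $\xi$ on $Y$, tangent to all boundary faces, on which
both $d\arg z$ and $d\arg f$ are positive. Indeed, near a point outside
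$\Gamma$ we can lift the vector field $(iz,iv)$. The set $Y\cap\Gamma$
consists of circles in the interior of $Y$. On the tangent vector of such a
circle with $d\arg z=1$ we have $d\arg f=\operatorname{Re}q'>0$, so any local
extension of this vector will do. A partition of unity now gives $\xi$.

Near $|f|=\eta$, the field $\xi$ is a lift of $(iz,iv)$, and we extend it over
$Y'$ as such a lift. The first return map of the flow to $\{\arg f=0\}$ is a
monodromy of the Milnor fibration, and it preserves $F^\circ$.

Let $\widetilde Y\to Y$ be the $\Z^2$-cover on which $\theta=\arg z$ and
$\psi=\arg f$ become real valued functions. Since $Y$ is compact, both
functions increase along the flow at a rate bounded below by a positive
constant. Hence every orbit meets each of the hypersurfaces $\{\theta=0\}$ and
$\{\psi=0\}$ exactly once, transversally. This identifies both of them with
the orbit space, on which $\Z^2$ acts.

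The first hypersurface is $\M$, with $\varphi=-\psi$, and the deck
transformation $\psi\mapsto\psi-2\pi$ acts on it as $T$. The second is an
infinite cyclic cover of $F^\circ$, with deck transformation
$\theta\mapsto\theta+2\pi$. Let $V$ be the diffeomorphism of $\M$
corresponding to the latter. It commutes with $T$, and $\M/V\cong F^\circ$.

The first return map is obtained by flowing from $\psi=0$ to $\psi=2\pi$ and
then applying $\psi\mapsto\psi-2\pi$. On the orbit space, this map is $T$.
\end{proof}

\section{Proof of theorem \ref{th:geo}}\label{s:proofgeo}

Homology is taken with rational coefficients in this section.

\begin{proof}[Proof of (i)]
Write $P=x^2+y^a$ and $Q=y^2+x^b$, so that $f=P(Q+z^2)$. The branches $P=0$
and $Q=0$ have intersection number $4$. Their links are the torus knots
$K_P=T(2,a)$ and $K_Q=T(2,b)$. We will see that $F$ is the complement of the
Milnor fiber of $P+z^2$ in a manifold whose signature is almost independent
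of $a$.

We compute $F$ in the neighbourhood $B\times D_\rho$, where $B\subset\C^2$ is
the ball of radius $\rho^2$ and $\rho$ is small. These are the sublevel sets
of a semialgebraic function, and the Milnor fiber does not depend on the
choice of such a system of neighbourhoods \cite{Dur2}. On $B$ we have
$|Q|\ll\rho^2$. The equation of $F$ is $z^2=\delta/P-Q$. So $F$ is a double
cover of $U_1$, where
\[
  U_\lambda=\{|\delta/P-\lambda Q|\le\rho^2\}\subset B,\qquad0\le\lambda\le1,
\]
and it is branched along $S=\{PQ=\delta\}$.

The curve $S$ lies in the region $|\delta/P-\lambda Q|<\rho^2$ for every
$\lambda$. On the hypersurface $|\delta/P-\lambda Q|=\rho^2$, the number
$|\delta/P|$ is close to $\rho^2$. So $d(\delta/P)=-(\delta/P)\,dP/P$
dominates $dQ$ there as $\delta\to0$, by the \L ojasiewicz inequality. The
same holds on $\partial B$, where $P$ is a submersion near $K_P$. These
hypersurfaces are therefore smooth and transverse to $\partial B$, and we may
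replace $U_1$ by
\[
  U_0=\{|P|\ge t\},\qquad t=\delta/\rho^2 .
\]
The set $U_0$ has the homotopy type of $\partial B\setminus K_P$, so
$\chi(U_0)=0$. The Milnor number of $PQ$ is $(a-1)+(b-1)+2\cdot4-1$. Hence
\[
  \chi(F)=2\chi(U_0)-\chi(S)=a+b+4 .
\]

Let $Y$ be the double cover of the whole ball $B$ given by
\[
  u^2=(P-t/2)(\delta-PQ).
\]
Its branch locus is the disjoint union of the smooth curves $\{P=t/2\}$ and
$S$. On $U_0$ the function $1-t/2P$ has a square root, so the part of $Y$ over
$U_0$ is $F$. On $\{|P|\le t\}$ the function $\delta-PQ$ has a square root, so
the part of $Y$ over this set is the Milnor fiber $Y_P$ of the singularity
$A_{a-1}$. It is simply connected and negative definite of rank $a-1$.

The two parts meet in the connected double cover of $\{|P|=t\}$. This is the
double cover of the exterior of the knot $K_P$, so it has the rational
homology of a circle. The Mayer--Vietoris sequence is therefore
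\begin{equation}\label{eq:mv}
  0\to H_2(F)\oplus H_2(Y_P)\to H_2(Y)\to\Q\to H_1(F)\to H_1(Y)\to0,
\end{equation}
and the two summands on the left are orthogonal.

The boundary of the branch locus is a link $L=K_P\cup K_P'\cup K_Q$. Here
$K_P'$ is the component of $\partial S$ near $K_P$. On it we have
$P=\delta/Q$, so it is a parallel of $K_P$ with linking number $-4$. Thus
$K_P\cup K_P'$ is the $(2,-8)$ cable of $K_P$. One band move turns this into
the $(2,-7)$ cable, so $|\sigma(K_P\cup K_P')|\le7$.

The link $L$ runs along the Hopf link $\{xy=0\}$, with the four strands of
$K_P\cup K_P'$ near one component and the two strands of $K_Q$ near the other.
Eight crossing changes therefore turn $L$ into the split union of
$K_P\cup K_P'$ and $K_Q$. By subsection~\ref{ss:sign},
\[
  |\sigma(Y)+(b-1)|\le16+7 .
\]
Restricting a form to a subspace of codimension at most one changes both the
signature and the rank of the radical by at most one. Since
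$\sigma(Y_P)=-(a-1)$, the sequence \eqref{eq:mv} gives
\[
  |\sigma(F)-(a-b)|\le24 .
\]

As $L$ has three components, $b_1(\partial Y)\le2$. So the radical of $H_2(Y)$
has rank at most two, and that of $H_2(F)$ has rank at most three. Moreover,
$Y$ is a Stein domain, so $b_1(Y)\le b_1(\partial Y)\le2$, and
$b_1(F)\le3$ by \eqref{eq:mv}. From $b_2(F)=\chi(F)-1+b_1(F)$ we get
\[
  a+b\le b^+(F)+b^-(F)\le a+b+6 .
\]
The last two displayed inequalities give $|b^+-a|\le15$ and $|b^--b|\le15$.
Finally, every nonnegative integer is within $3$ of an odd integer which is at
least $3$.
\end{proof}

\begin{lemma}\label{lem:pants}
Let $p_1,p_2$ be quadratic polynomials, each with distinct roots, and let
\[
  G_n=\{(u_1,u_2,t)\in\C^3: t^np_1(u_1)p_2(u_2)=1\}.
\]
Then $\chi(G_n)=n$. The intersection form of $G_n$ is positive semidefinite,
and its radical has rank at most $5$. If $n$ is odd, then $b^+(G_n)=n-1$.
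\end{lemma}

\begin{proof}
Let $\Pi$ be the plane with two points removed. After affine changes of the
coordinates $u_1,u_2$, the surface $G_n$ is an $n$-fold cyclic cover of
$\Pi\times\Pi$, so $\chi(G_n)=n$. Let $\mathcal L_\lambda$ be the unitary
local system of rank one on $\Pi$ with monodromy $\lambda$ around both points.
By the K\"unneth formula,
\[
  H_2(G_n;\C)\cong H^2_c(G_n;\C)=\bigoplus_{\lambda^n=1}
  H^1_c(\Pi;\mathcal L_\lambda)\otimes H^1_c(\Pi;\mathcal L_\lambda),
\]
and the sum is orthogonal for the Hermitian intersection form.

The summand with $\lambda=1$ has dimension $4$, and the form vanishes on it
because $\Pi$ is planar. For $\lambda\ne1$, the space
$H^1_c(\Pi;\mathcal L_\lambda)$ is spanned by one class $\omega$, and
$\int\omega\wedge\bar\omega=i\gamma$ for a real number $\gamma$. Up to a
positive factor, the square of $\omega\otimes\omega$ is
$-(i\gamma)^2=\gamma^2\ge0$.

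If $\lambda\ne\pm1$, then the monodromy $\lambda^{-2}$ at infinity is
nontrivial too. In this case $H^1_c\to H^1$ is an isomorphism, and
$\gamma\ne0$ by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of (ii)]
The polynomial is weighted homogeneous with positive weights, so the interior
of its Milnor fiber is diffeomorphic to the affine surface $f=1$. On this
surface $z\ne0$. With $u_1=x/z^k$ and $u_2=y/z$, the equation becomes
\[
  z^{2k+3}u_1(u_1-1)u_2(u_2-1)=1 .
\]
Now apply lemma~\ref{lem:pants} with $n=2k+3$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $a=2k+1$. Substituting $z=w^2$ gives
\[
  f=\big((x+yw)^2+w^a\big)\big((x-yw)^2-w^a\big).
\]
The two factors are irreducible in $\C\{x,y,w\}$, they are not associates, and
they are exchanged by $w\mapsto-w$. So $f$ is irreducible in $\C\{x,y,z\}$.

The polynomial $f$ is weighted homogeneous with weights $(a,a-2,4)$, so we may
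again replace $F$ by the affine surface $f=1$. Let $F^*$ be the part where
$z\ne0$. Putting $w=t^2$, $u_1=(x+yw)/t^a$ and $u_2=(x-yw)/t^a$, we find that
the surface
\[
  G_{4a}=\{t^{4a}(u_1^2+1)(u_2^2-1)=1\}
\]
is an unramified cover of $F^*$ of degree four. Hence $\chi(F^*)=a$, and
$b_2(F^*)\ge a-1$.

The transfer embeds $H_2(F^*)$ in $H_2(G_{4a})$ and multiplies the form by
four. By lemma~\ref{lem:pants}, the form on $H_2(F^*)$ is positive
semidefinite, and
\[
  b^+(F)\ge b^+(F^*)\ge a-6=2k-5 .
\]
The complement of $F^*$ in $F$ consists of the four lines $z=0$, $x^4=1$. So
the image of $H_2(F^*)$ in $H_2(F)$ is a positive semidefinite subspace of
codimension at most four, and $b^-(F)\le4$.
\end{proof}

\end{document}
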